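\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\pd}{\partial}
\newcommand{\wht}{\widehat}
\newcommand{\wtd}{\widetilde}
\newcommand{\brho}{\bar\rho}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
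\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\numberwithin{equation}{section}

\begin{document}
\title[Decay for linearized two-phase flow]
{A short proof of the time-decay estimates for linearized two-phase
Navier--Stokes equations with surface tension and gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Saito's $L_p$--$L_q$ decay estimates for two
superposed viscous fluids in $\BR^N$, $N\geq2$, linearized at the flat
interface with the heavier fluid below. His main theorems on the low and
high frequency parts are recovered in full, with a slightly larger range
for one exponent. Green's formula expresses the interface motion through a
single normal mode, and one inequality for the boundary symbol governs all
low frequencies. Apart from textbook analysis, we use only the resolvent
estimates of Shibata and Shimizu (2011).
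\end{abstract}

\maketitle

\section{Introduction}

Consider two viscous incompressible fluids in $\BR^N$, $N\geq 2$, that do not
mix and lie on either side of a moving graph $x_N=H(x',t)$, where
$x'=(x_1,\dots,x_{N-1})$. The upper fluid has density $\rho_+$ and viscosity
$\mu_+$, and the lower one has $\rho_-$ and $\mu_-$. The interface carries a
surface tension $\sigma$, and gravity acts downwards with acceleration
$\gamma_a$. All these constants are positive, and we always assume that
\[
\omega=(\rho_--\rho_+)\gamma_a>0 .
\]

Put $\dot\BR^N=\{x\in\BR^N:x_N\neq0\}$, and let $(\rho,\mu)=(\rho_\pm,\mu_\pm)$
for $\pm x_N>0$. Linearizing the equations of motion at the state of rest gives
the following system for the height $H$, the velocity $\BU$ and the pressure $P$:
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\rho\pd_t\BU-\Dv\BT(\BU,P)=0,\quad \dv\BU=0 &&\text{in $\dot\BR^N$},\\
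&\jmp{\BT(\BU,P)\Be_N}=(\omega-\sigma\Delta')H\Be_N,\quad\jmp{\BU}=0
 &&\text{on $x_N=0$},\\
&\pd_tH-U_N=0 &&\text{on $x_N=0$},\\
&(H,\BU)|_{t=0}=(d,\Bf).
\end{aligned}\right.
\end{equation}
Here $\BT(\BU,P)=\mu\BD(\BU)-P\BI$ with $\BD(\BU)=(\pd_jU_k+\pd_kU_j)_{j,k}$,
$\Delta'$ is the Laplacian in $x'$, $\Be_N$ is the last unit vector, and
$\jmp{g}=g(x',0+)-g(x',0-)$.

Pr\"uss and Simonett solved the nonlinear problem locally in time \cite{PS11}
and proved its Rayleigh--Taylor instability when $\omega<0$ \cite{PS10}. For
horizontally periodic layers, global existence and decay are due to Wang, Tice
and Kim \cite{WTK}. In infinite depth, $L_p$--$L_q$ decay was obtained by Saito
and Shibata \cite{SaSh} for the linearized one-phase problem, and by Saito
\cite{Sa21} for \eqref{eq:main}. The purpose of this paper is to reprove the
main theorems of \cite{Sa21}. The later memoir \cite{Sa24} returns to the
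problem and also treats equal densities. We have seen only its abstract, so
our comparisons refer to \cite{Sa21}.

As in \cite{Sa21}, we start from the resolvent problem
\begin{equation}\label{res1}
\left\{\begin{aligned}
&\rho\lambda\Bu-\Dv\BT(\Bu,\Fp)=\rho\Bf,\quad\dv\Bu=0 &&\text{in $\dot\BR^N$},\\
&\jmp{\BT(\Bu,\Fp)\Be_N}=(\omega-\sigma\Delta')\eta\Be_N,\quad\jmp{\Bu}=0,\quad
\lambda\eta-u_N=d &&\text{on $x_N=0$},
\end{aligned}\right.
\end{equation}
and from its counterpart without interface forces,
\begin{equation}\label{res2}
\left\{\begin{aligned}
&\rho\lambda\Bv-\Dv\BT(\Bv,\Fq)=\rho\Bf,\quad\dv\Bv=0 &&\text{in $\dot\BR^N$},\\
&\jmp{\BT(\Bv,\Fq)\Be_N}=0,\quad\jmp{\Bv}=0 &&\text{on $x_N=0$}.
\end{aligned}\right.
\end{equation}
Let $\Sigma_\varepsilon=\{\lambda\neq0:|\arg\lambda|\leq\pi-\varepsilon\}$ and
$X_q=W_q^{2-1/q}(\BR^{N-1})\times L_q(\dot\BR^N)^N$.

\begin{thm}[Shibata and Shimizu \cite{SS11}]\label{thm:SS}
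Let $1<q<\infty$, $0<\varepsilon<\pi/2$ and $(d,\Bf)\in X_q$.
\begin{enumerate}[$(1)$]
\item There is $\lambda_0(\varepsilon)\geq1$ such that, for
$\lambda\in\Sigma_\varepsilon$ with $|\lambda|\geq\lambda_0(\varepsilon)$,
problem \eqref{res1} has a unique solution
$(\eta,\Bu,\Fp)\in W_q^{3-1/q}\times H_q^2\times\wht H_q^1$, and
\[
\|\eta\|_{W_q^{3-1/q}(\BR^{N-1})}+\|\Bu\|_{H_q^2(\dot\BR^N)}
\leq C\|(d,\Bf)\|_{X_q}.
\]
\item For every $\lambda\in\Sigma_\varepsilon$, problem \eqref{res2} has a
unique solution $(\Bv,\Fq)\in H_q^2\times\wht H_q^1$, and
\[
\|(\lambda\Bv,\lambda^{1/2}\nabla\Bv,\nabla^2\Bv)\|_{L_q(\dot\BR^N)}
\leq C\|\Bf\|_{L_q(\dot\BR^N)}.
\]
\end{enumerate}
The constant $C$ is independent of $\lambda$, pressures are unique up to a
constant, and the solutions are given by formulas that do not depend on $q$.
\end{thm}

This theorem is also the starting point of \cite{Sa21}. It holds for either
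sign of $\omega$, so by itself it gives no decay for \eqref{eq:main}. From here
on, our proof differs from that of \cite{Sa21} in four ways.
\begin{enumerate}[(i)]
\item We never solve \eqref{res2}. Green's formula gives the trace of $v_N$ in
terms of one explicit normal mode. This replaces the whole space solutions and
the interface corrector of \cite[Section 3.1 and Appendix]{Sa21}.
\item One approximation of the boundary symbol is valid on a whole sector. We
need no count of zeros and no residues, and a single contour replaces the three
pairs of remainder contours in \cite[Section 5]{Sa21}.
\item The Hausdorff--Young inequality reduces the low frequency theorem to four
pointwise bounds. No kernel estimates are needed.
\item At high frequencies a Neumann series continues the solution operator of
\eqref{res2} across $\lambda=0$, and only one scalar multiplier remains to be
estimated. In \cite{Sa21} this part is referred to the analysis in \cite{SaSh}.
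\end{enumerate}

Much of the framework is borrowed. The decomposition of the solution, the
approximate zeros $\zeta_\pm$ and the circles around them come from
\cite{Sa21}, which follows the plan of \cite{SaSh}. Normal modes of two viscous
fluids are classical \cite{Ha}, \cite[Chapter X]{Ch}, and our use of Green's
formula is the Lorentz reciprocal theorem. The compact form of the boundary
symbol and its lack of zeros in $\Re\lambda\geq0$ are due to Pr\"uss and
Simonett; see \cite[Section 3]{PS10} and \cite{PS11}. Inverting that symbol by
Mikhlin's theorem and absorbing a normal stress into the pressure are also
done in \cite{PS10}. Deriving decay from pointwise Fourier bounds is a standard
technique.

Section 2 fixes the notation and states the results. Section 3 derives the
representation formulas, and Section 4 estimates the boundary symbol. The low
and high frequency parts are treated in Sections 5 and 6.

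\section{Notation and main results}

\subsection{Notation}
We write $H_q^k$ for Sobolev spaces, $W_q^s$ for Sobolev--Slobodeckij spaces,
and $\wht H_q^1$ for the functions in $L_{q,\mathrm{loc}}$ (up to the
interface) with gradient in $L_q$. Let
$Y_p=L_p(\BR^{N-1})\times L_p(\dot\BR^N)^N$. A hat denotes the Fourier
transform in $x'$, and $\CF_{\xi'}^{-1}$ is its inverse. The positive constants
$C$ and $c$ do not depend on $\xi'$, $\lambda$, $t$ or the data. We set
\begin{gather*}
n=N-1,\qquad \nu=\frac1p-\frac1q,\qquad A=|\xi'|,\qquad \brho=\rho_++\rho_-,\\
\alpha=\frac\omega\brho,\qquad \wtd\sigma=\frac\sigma\brho,\qquad
\beta=\frac{\sqrt{\rho_+\mu_+}\sqrt{\rho_-\mu_-}}
{\brho\,(\sqrt{\rho_+\mu_+}+\sqrt{\rho_-\mu_-})},\\
\zeta_\pm=\pm i\alpha^{1/2}A^{1/2}-\sqrt2\,\alpha^{1/4}\beta(1\pm i)A^{5/4}.
\end{gather*}
Let $\Gamma^\pm_{\rm Res}$ be the positively oriented circle
$|\lambda-\zeta_\pm|=A^{3/2}$. With $\theta=\arctan(1/16)$, let
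\[
\Gamma_0=\{2\lambda_0(\theta)/\sin\theta+se^{\pm i(\pi-\theta)}:s\geq0\},
\]
oriented upwards. It lies in $\Sigma_\theta$, at distance $2\lambda_0(\theta)$
from the origin.

Fix $\varphi\in C^\infty(\BR^n)$ with $0\leq\varphi\leq1$, $\varphi=1$ for
$A\leq1$, and $\varphi=0$ for $A\geq2$. For $0<A_0<1$ and $A_\infty\geq2$ put
\[
\varphi_{A_0}=\varphi(\cdot/A_0),\qquad
\varphi_{A_\infty}=1-\varphi(\cdot/A_\infty),\qquad
\varphi_{[A_0,A_\infty]}=1-\varphi_{A_0}-\varphi_{A_\infty}.
\]

\subsection{Main results}
For $(d,\Bf)\in X_q$ and $t>0$ define
\[
(\CH(t),\CU(t))(d,\Bf)=\frac1{2\pi i}\int_{\Gamma_0}e^{\lambda t}(\eta,\Bu)\,d\lambda,
\]
where $(\eta,\Bu)$ solves \eqref{res1}. For solenoidal $\Bf$ this is the
semigroup solution of \eqref{eq:main}. Denote the solution of \eqref{res2} by
$\Bv=R(\lambda)\Bf$. By uniqueness, both solution operators commute with
translations in $x'$, and
\begin{equation}\label{resid}
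R(\lambda)=R(\lambda')+(\lambda'-\lambda)R(\lambda')R(\lambda)
\qquad(\lambda,\lambda'\in\Sigma_\theta).
\end{equation}
The parabolic part of the velocity is
$\CU^P(t)\Bf=\frac1{2\pi i}\int_{\Gamma_0}e^{\lambda t}R(\lambda)\Bf\,d\lambda$.
It decays like the heat semigroup, by the usual argument.

\begin{prp}\label{prp:para}
If $1<p<q<\infty$ and $t>0$, then
$\|\CU^P(t)\Bf\|_{L_q}\leq Ct^{-N\nu/2}\|\Bf\|_{L_p}$.
\end{prp}

\begin{proof}
Moving $\Gamma_0$ to $t^{-1}\Gamma_0$ and using Theorem \ref{thm:SS}\,(2), we get
$\|\nabla^k\CU^P(t)\Bf\|_{L_r}\leq Ct^{-k/2}\|\Bf\|_{L_r}$ for $k=0,1$ and
$1<r<\infty$. By the Gagliardo--Nirenberg inequality, $\CU^P(t)$ maps $L_r$ to
$L_s$ with norm at most $Ct^{-\nu/2}$ when $1/r-1/s=\nu/N$ and $s<\infty$.
Since \eqref{resid} gives the semigroup law, we conclude from
$\CU^P(t)=\CU^P(t/N)^N$.
\end{proof}

Let $z^1=d$ and $z^2=(R(\lambda)\Bf)_N|_{x_N=0}$. For $k=1,2$ let
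$(\eta^k,\Bu^k,\Fp^k)$ solve \eqref{res1} with data $(z^k,0)$. Then
$\eta=\eta^1+\eta^2$ and $\Bu=\Bu^1+\Bu^2+R(\lambda)\Bf$. For
$Z\in\{A_0,A_\infty,[A_0,A_\infty]\}$ set
\begin{equation}\label{def:ops}
(\CH_Z^k(t),\CU_Z^k(t))(d,\Bf)=\CF_{\xi'}^{-1}\Big[\frac{\varphi_Z}{2\pi i}
\int_{\Gamma_0}e^{\lambda t}(\wht\eta^{\,k},\wht\Bu^k)\,d\lambda\Big].
\end{equation}
These act on $d$ alone if $k=1$ and on $\Bf$ alone if $k=2$, and
\begin{equation}\label{decomp}
\CH(t)=\sum_{Z,k}\CH_Z^k(t),\qquad \CU(t)=\sum_{Z,k}\CU_Z^k(t)+\CU^P(t).
\end{equation}
For $\CS\in\{\CH,\CU\}$, define $\CS_{A_0}^{k\pm}(t)$ by \eqref{def:ops} with
$Z=A_0$ and with $\Gamma_{\rm Res}^\pm$ in place of $\Gamma_0$, and put
$\wtd\CS_{A_0}^k=\CS_{A_0}^k-\CS_{A_0}^{k+}-\CS_{A_0}^{k-}$. As in \cite{Sa21},
the low frequency integrands are understood through their explicit formulas,
here \eqref{formula}. These continue them in $\lambda$ and make sense for data
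in $Y_p$, $1\leq p\leq2$.

The next two theorems contain \cite[Theorems 2.3 and 2.5]{Sa21}.

\begin{thm}[Low frequencies]\label{thm:low}
There is $A_0\in(0,1)$ such that the following holds for
$1\leq p<2\leq q\leq\infty$, $k=1,2$, $t\geq1$ and $(d,\Bf)\in Y_p$.
\begin{enumerate}[$(1)$]
\item The integrals over the circles satisfy
\begin{align*}
\|\CH_{A_0}^{k\pm}(t)(d,\Bf)\|_{L_q(\BR^n)}
&\leq Ct^{-\frac45n\nu}\|(d,\Bf)\|_{Y_p},\\
\|\CU_{A_0}^{k\pm}(t)(d,\Bf)\|_{L_q(\dot\BR^N)}
&\leq Ct^{-\frac45n\nu-\frac45(\frac12-\frac1q)}\|(d,\Bf)\|_{Y_p}.
\end{align*}
\item If $0<\gamma_1\leq1$ and $\gamma_1<2n\nu$, then
\begin{align*}
\|\wtd\CH_{A_0}^k(t)(d,\Bf)\|_{L_q(\BR^n)}
&\leq Ct^{-\frac12n\nu-\frac34\gamma_1}\|(d,\Bf)\|_{Y_p},\\
\|\wtd\CU_{A_0}^k(t)(d,\Bf)\|_{L_q(\dot\BR^N)}
&\leq Ct^{-\frac12N\nu}\|(d,\Bf)\|_{Y_p}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{rmk}
Our range of $\gamma_1$ contains the range
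$0<\gamma_1<\min\{1,2n(\frac1p-\frac12)\}$ of \cite{Sa21}.
\end{rmk}

\begin{thm}[High frequencies]\label{thm:high}
Let $1<q<\infty$, let $A_0$ be as in Theorem $\ref{thm:low}$, and let
$A_\infty\geq2$ be arbitrary. There is $\gamma_0>0$ such that
\[
\|\pd_t^j\CH_Z^k(t)(d,\Bf)\|_{W_q^{3-1/q}(\BR^n)}
+\|\pd_t^j\CU_Z^k(t)(d,\Bf)\|_{H_q^2(\dot\BR^N)}
\leq C_je^{-\gamma_0t}\|(d,\Bf)\|_{X_q}
\]
for $Z\in\{A_\infty,[A_0,A_\infty]\}$, $k=1,2$, $j=0,1,2,\dots$, $t\geq1$ and
$(d,\Bf)\in X_q$.
\end{thm}

The space $C_0^\infty(\BR^n)\times C_0^\infty(\dot\BR^N)^N$ is dense in
$X_q\cap Y_p$. So adding these estimates and Proposition \ref{prp:para} in
\eqref{decomp} gives the decay of the full solution, which is
\cite[Theorem 2.6]{Sa21}.

\begin{thm}
Let $1<p<2\leq q<\infty$, and let $\gamma_1$ be as in Theorem $\ref{thm:low}$.
For $t\geq1$ and $(d,\Bf)\in X_q\cap Y_p$,
\begin{align*}
\|\CH(t)(d,\Bf)\|_{L_q(\BR^n)}
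&\leq Ct^{-\min\{\frac45n\nu,\ \frac12n\nu+\frac34\gamma_1\}}
\|(d,\Bf)\|_{X_q\cap Y_p},\\
\|\CU(t)(d,\Bf)\|_{L_q(\dot\BR^N)}
&\leq Ct^{-\min\{\frac45n\nu+\frac45(\frac12-\frac1q),\ \frac12N\nu\}}
\|(d,\Bf)\|_{X_q\cap Y_p}.
\end{align*}
\end{thm}

\section{Representation formulas for solutions}

Fix $\xi'\neq0$ and let $\delta=\min\{\mu_+,\mu_-\}/\brho$. We work in the closed
sector
\[
\Lambda_A=\{z-\delta A^2:z\in\Sigma_\theta\cup\{0\}\},
\]
which contains $\Sigma_\theta$. Its boundary, oriented upwards, is denoted by
$\Gamma_A$. Using the principal square root, define
\begin{gather*}
B_\pm=\sqrt{\frac{\rho_\pm}{\mu_\pm}\lambda+A^2},\qquad
D_\pm=\mu_\pm B_\pm+\mu_\mp A,\qquad
D=\frac{D_+D_-}{D_++D_-},\qquad w_\pm=\frac D{D_\pm},\\
G=\lambda+\frac{4AD}\brho,\qquad \Omega=\alpha A+\wtd\sigma A^3,\qquad
\CL=\lambda G+\Omega .
\end{gather*}
Note that $w_++w_-=1$. We call $\CL$ the boundary symbol; it is the function
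$\CL_A(\lambda)$ of \cite{Sa21}. Conjugating $\lambda$ conjugates all these
quantities, so in estimating them we may assume $\Im\lambda\geq0$.

Let $Q$ be the closed first quadrant. For $a,b\in Q$ we have
$\Re(a\bar b)\geq0$, and therefore
\begin{equation}\label{quad}
\max\{|a|,\,|b|,\,|a-b|\}\leq|a+b| .
\end{equation}

\begin{lem}\label{lem:sym}
For $\lambda\in\Lambda_A$,
\[
\Re B_\pm\geq cA,\qquad |w_\pm|\leq1,\qquad \Re D\geq\tfrac12\brho\delta A,\qquad
c(|\lambda|+A^2)\leq|G|\leq C(|\lambda|+A^2).
\]
If moreover $\Im\lambda\geq0$, then $B_\pm,D_\pm,D\in Q$.
\end{lem}

\begin{proof}
Let $\lambda=z-\delta A^2$ with $\Im z\geq0$. Any two numbers $a,b$ with
arguments in $[0,\pi-\theta]$ satisfy $|a+b|\geq\sin(\theta/2)(|a|+|b|)$. Now
\[
B_\pm^2=(\rho_\pm/\mu_\pm)z+(1-\delta\rho_\pm/\mu_\pm)A^2,\qquad
\delta\rho_\pm/\mu_\pm<1 .
\]
Hence $|B_\pm|\geq cA$ and $0\leq\arg B_\pm\leq(\pi-\theta)/2$, which gives
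$\Re B_\pm\geq cA$. It follows that $D_\pm\in Q$ and
$\Re D_\pm\geq\brho\delta A$, and \eqref{quad} gives $|w_\pm|\leq1$. Next,
\[
D=(\overline{w_+}+\overline{w_-})D=|w_+|^2D_++|w_-|^2D_-,\qquad
|w_+|^2+|w_-|^2\geq\tfrac12,
\]
so $D\in Q$ and $\Re D\geq\frac12\brho\delta A$. Finally,
$G=z+(4AD/\brho-\delta A^2)$, where the bracket lies in $Q$ and has real part at
least $\delta A^2$. This gives the lower bound for $G$. The upper bound follows
from $|D|\leq|D_+|\leq C(|\lambda|^{1/2}+A)$.
\end{proof}

\subsection{The normal mode}
At frequency $\xi'$, differential operators act on functions of $x_N$ with
$\nabla=(i\xi',\pd_N)$. For $\pm x_N>0$ and $y=|x_N|$ put
\begin{gather*}
M_\pm(y)=\int_0^ye^{-A(y-s)-B_\pm s}\,ds,\qquad
\phi=e^{-Ay}+2Aw_\pm M_\pm(y),\\
\BV=\BV(\xi',x_N)=\Big(\frac{i\xi'}{A^2}\pd_N\phi,\ \phi\Big),\qquad
\Pi=\pm\Big(\frac{\rho_\pm\lambda}A+2\mu_\pm w_\pm(A+B_\pm)\Big)e^{-Ay}.
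\end{gather*}

\begin{lem}\label{lem:mode}
For $\lambda\in\Lambda_A$ we have $\rho\lambda\BV-\Dv\BT(\BV,\Pi)=0$ and
$\dv\BV=0$ for $x_N\neq0$, and
\[
\jmp{\BV}=0,\qquad V_N|_{x_N=0}=1,\qquad
\jmp{\BT(\BV,\Pi)\Be_N}=-\frac{\brho G}A\Be_N .
\]
Moreover, $\|\BV\|_{L_r(\BR)}\leq CA^{-1/r}$ for $1\leq r\leq\infty$.
\end{lem}

\begin{proof}
Clearly $\dv\BV=0$. From $M_\pm(0)=0$ and
$M_\pm'=e^{-B_\pm y}-AM_\pm=e^{-Ay}-B_\pm M_\pm$ we get $M_\pm'(0)=1$ and
$B_\pm^2M_\pm-M_\pm''=(A+B_\pm)e^{-Ay}$. Hence
\[
\mu_\pm(B_\pm^2-\pd_N^2)\phi=\pm A\Pi=-\pd_N\Pi,
\]
which is the last component of the momentum equation. Applying
$iA^{-2}\xi'\pd_N$ and using $\pd_N^2\Pi=A^2\Pi$ gives the other components.

At $x_N=0\pm$ we have $\phi=1$ and $\pd_N\phi=A(w_+-w_-)$, so $\jmp{\BV}=0$. The
tangential and normal components of $\BT(\BV,\Pi)\Be_N$ there are
\begin{align*}
iA^{-2}\xi'\mu_\pm(\pd_N^2\phi+A^2\phi)
&=2iA^{-1}\xi'\mu_\pm(w_\mp A-w_\pm B_\pm),\\
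2\mu_\pm\pd_N\phi-\Pi
&=\mp\big(\rho_\pm\lambda/A+2\mu_\pm(w_\mp A+w_\pm B_\pm)\big).
\end{align*}
Their jumps are $2iA^{-1}\xi'(w_-D_--w_+D_+)=0$ and
$-\brho\lambda/A-2(w_+D_++w_-D_-)=-\brho G/A$.

By Lemma \ref{lem:sym}, $|M_\pm|\leq ye^{-cAy}$. Together with
$M_\pm'=e^{-B_\pm y}-AM_\pm$ and $|w_\pm|\leq1$, this gives
$|\BV|\leq C(1+Ay)e^{-cAy}$, and the last assertion follows.
\end{proof}

\subsection{Solution formulas}

\begin{prp}\label{prp:formula}
Let $\lambda\in\Gamma_0$ and $(d,\Bf)\in X_2$. For almost every $\xi'$,
\begin{equation}\label{formula}
\CL\,\wht\eta^{\,k}=G\wht z^{\,k},\qquad
\wht\Bu^k=-\frac\Omega G\,\wht\eta^{\,k}\BV,\qquad
G\wht z^{\,2}=\frac A\brho\int_\BR\rho\,\wht\Bf(\xi',x_N)\cdot\BV(-\xi',x_N)\,dx_N,
\end{equation}
where $k=1,2$ and the dot product is bilinear.
\end{prp}

\begin{proof}
For almost every $\xi'\neq0$, the transformed velocities and pressures lie in
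$H_2^2(\BR\setminus\{0\})$ and $H_2^1(\BR\setminus\{0\})$, respectively. Let
$(\mathbf a,\pi)$ be a pair in these classes at frequency $\xi'$, and let
$\mathbf b\in H_2^1(\BR)^N$ be divergence free at frequency $-\xi'$. Integration
by parts gives Green's formula
\begin{equation}\label{green}
\int_\BR(\rho\lambda\mathbf a-\Dv\BT(\mathbf a,\pi))\cdot\mathbf b\,dx_N
=I(\mathbf a,\mathbf b)+\jmp{\BT(\mathbf a,\pi)\Be_N}\cdot\mathbf b(0),
\end{equation}
with the symmetric expression
$I(\mathbf a,\mathbf b)=\int_\BR\big(\rho\lambda\,\mathbf a\cdot\mathbf b
+\frac\mu2\BD(\mathbf a):\BD(\mathbf b)\big)\,dx_N$.

Let $\Bv=R(\lambda)\Bf$ and $\BV^*=\BV(-\xi',\cdot)$. Applying \eqref{green} to
$(\mathbf a,\mathbf b)=(\wht\Bv,\BV^*)$ and then to $(\BV^*,\wht\Bv)$, we find
\[
\int_\BR\rho\,\wht\Bf\cdot\BV^*\,dx_N=I(\wht\Bv,\BV^*)
=\frac{\brho G}A\,\wht v_N(\xi',0).
\]
This is the third formula.

Since $\omega+\sigma A^2=\brho\Omega/A$, Lemma \ref{lem:mode} shows that
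$\mathbf a=\wht\Bu^k+\Omega G^{-1}\wht\eta^{\,k}\BV$ solves the homogeneous Stokes
equations with no jump in velocity or stress. So \eqref{green} with
$\mathbf b=\overline{\mathbf a}$ gives
$\lambda\int\rho|\mathbf a|^2+\frac12\int\mu|\BD(\mathbf a)|^2=0$. As
$\lambda\notin(-\infty,0]$, we get $\mathbf a=0$, which is the second formula.
Inserting it into
$\lambda\wht\eta^{\,k}-\wht u_N^k(\xi',0)=\wht z^{\,k}$ gives the first.
\end{proof}

\section{Analysis of the boundary symbol}

\subsection{Low frequency part}
Let $r(\lambda)=\min_\pm|\lambda-\zeta_\pm|$.

\begin{prp}\label{prp:low}
There is $A_0\in(0,1/2)$ such that the following holds for $0<A\leq2A_0$.
\begin{enumerate}[$(1)$]
\item The discs $|\lambda-\zeta_\pm|\leq A^{3/2}$ are disjoint and lie between
$\Gamma_A$ and $\Gamma_0$. On $\Gamma_{\rm Res}^\pm$ we have
$|\lambda|\geq cA^{1/2}$ and $\Re\lambda\leq-cA^{5/4}$. On $\Gamma_A$ we have
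$r(\lambda)\geq c(|\lambda|+A^{1/2})\geq A^{3/2}$.
\item If $\lambda\in\Lambda_A$ and $r(\lambda)\geq A^{3/2}$, then
$|\CL|\geq c(|\lambda|+A^{1/2})\,r(\lambda)$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) As $A\to0$, we have $A^{-1/2}\zeta_\pm\to\pm i\alpha^{1/2}$, and the radius
$A^{3/2}$ is small compared with
$-\Re\zeta_\pm=\sqrt2\alpha^{1/4}\beta A^{5/4}$. On $\Gamma_A$ we have
$|\arg\lambda|\geq\pi-\theta$, and on $\Gamma_0$ we have $|\lambda|\geq2$. All the
assertions follow for small $A_0$.

(2) Let $\Im\lambda\geq0$ and $A\leq1$, and take square roots in $Q$. By
\eqref{quad},
\[
|B_\pm-\sqrt{\rho_\pm\lambda/\mu_\pm}\,|^2\leq|B_\pm^2-\rho_\pm\lambda/\mu_\pm|=A^2 .
\]
Thus $D_\pm=\sqrt{\rho_\pm\mu_\pm}\,\lambda^{1/2}+O(A)$, uniformly in $\lambda$.
The function $ab/(a+b)$ is Lipschitz on the convex set $Q\times Q$, because its
partial derivatives have modulus at most $1$ by \eqref{quad}. Therefore
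$D=\brho\beta\lambda^{1/2}+O(A)$, and with $\lambda_*=i(\alpha A)^{1/2}$,
\[
\CL=(\lambda-\lambda_*)(\lambda+\lambda_*)+4\beta A\lambda^{3/2}
+O(A^2|\lambda|+A^3).
\]
In the closed upper half plane,
$|\lambda+\lambda_*|^2\geq|\lambda|^2+\alpha A$. Hence
$g(\lambda)=\lambda^{3/2}/(\lambda+\lambda_*)$ satisfies
$|g'|\leq\frac52|\lambda+\lambda_*|^{-1/2}\leq CA^{-1/4}$ there, and
\begin{align*}
\frac{\CL}{\lambda+\lambda_*}
&=\lambda-\lambda_*+4\beta Ag(\lambda)+O(A^2)\\
&=\lambda-\lambda_*+4\beta Ag(\lambda_*)+O(A^{3/4}|\lambda-\lambda_*|+A^2).
\end{align*}
Now $4\beta Ag(\lambda_*)=2\beta A\lambda_*^{1/2}=\lambda_*-\zeta_+$, and this
number is $O(A^{5/4})$. We arrive at
\begin{equation}\label{key}
\Big|\frac{\CL}{\lambda+\lambda_*}-(\lambda-\zeta_+)\Big|
\leq C\big(A^{3/4}|\lambda-\zeta_+|+A^2\big)
\qquad(\lambda\in\Lambda_A,\ \Im\lambda\geq0).
\end{equation}
If $|\lambda-\zeta_+|\geq A^{3/2}$, the right side is at most
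$CA^{1/2}|\lambda-\zeta_+|$. For small $A_0$ it follows that
$|\CL|\geq\frac12|\lambda+\lambda_*||\lambda-\zeta_+|$, which proves (2).
\end{proof}

\begin{rmk}
By \eqref{key} and Rouch\'e's theorem, each disc contains exactly one zero of
$\CL$, and it equals $\zeta_\pm+O(A^2)$. We shall not need this.
\end{rmk}

\subsection{High frequency part}
From now on $A_0$ is fixed as above. Let $\psi=1-\varphi(2\,\cdot/A_0)$, so that
$\psi=0$ for $A\leq A_0/2$ and $\psi=1$ for $A\geq A_0$. For $\gamma\geq0$ let
$K_\gamma$ be the compact triangle bounded by $\Gamma_0$ and the line
$\Re\lambda=-\gamma$.

\begin{prp}\label{prp:high}
Let $1<q<\infty$. For $\lambda$ in some neighborhood of $K_0$, we have
$\CL\neq0$ whenever $A\geq A_0/2$. On this neighborhood,
\[
m(\lambda):z\mapsto\CF_{\xi'}^{-1}[\psi G\CL^{-1}\wht z\,]
\]
is a holomorphic family of bounded operators from $W_q^{2-1/q}(\BR^n)$ to
$W_q^{3-1/q}(\BR^n)$.
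\end{prp}

\begin{proof}
Put $\tau=1/A$. Since $B_\pm/A=(1+\rho_\pm\lambda\tau^2/\mu_\pm)^{1/2}$, the
quantities
\[
\frac DA,\qquad \frac G{A^2}=\lambda\tau^2+\frac4\brho\frac DA,\qquad
\frac\CL{A^3}=\lambda\tau\frac G{A^2}+\alpha\tau^2+\wtd\sigma
\]
are holomorphic functions of $(\tau,\lambda)$ near the compact set
$[0,2/A_0]\times K_0$. The last one has no zero on this set. Indeed, it is
positive if $\tau=0$ or $\lambda=0$, and otherwise Lemma \ref{lem:sym} gives
\[
\Re(\CL/\lambda)=\Re\lambda+4A\,\Re D/\brho+\Omega\,\Re(1/\lambda)>0 .
\]
Hence $G/\CL=\tau h(\tau,\lambda)$ with $h$ holomorphic near the same set. By the
chain rule,
\[
|\pd_{\xi'}^{\kappa}(\psi G/\CL)|\leq C_\kappa(1+A)^{-1-|\kappa|}
\]
for every multi-index $\kappa$, uniformly for $\lambda$ near $K_0$. By Mikhlin's
theorem, $m(\lambda)$ is uniformly bounded from $H_q^l$ to $H_q^{l+1}$ for
$l=1,2$. Real interpolation gives the stated mapping property, and Cauchy's
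formula for the symbol gives holomorphy.
\end{proof}

\section{Time-decay estimates for the low frequency part}

In this section we prove Theorem \ref{thm:low}. Let $1\leq p<2\leq q\leq\infty$,
with dual exponents $p'$ and $q'$. For a function of $(\xi',x_N)$, let
$|\cdot|_s$ be its norm in $L_s(\BR)$ with respect to $x_N$. For a function of
$\xi'$ alone, let $|\cdot|_s$ be its absolute value.

\begin{lem}\label{lem:HY}
Let $a>0$, $b>-n\nu$ and $t>0$. If
$|\wht g|_q\leq A^be^{-cA^at}|\wht h|_p$ for almost every $\xi'$, then
$\|g\|_{L_q}\leq Ct^{-(n\nu+b)/a}\|h\|_{L_p}$.
\end{lem}

\begin{proof}
Since $q'\leq2\leq q$ and $p\leq2\leq p'$, the inequalities of Hausdorff--Young
and Minkowski give
\[
\|g\|_{L_q}\leq C\big\||\wht g|_q\big\|_{L_{q'}(\BR^n)},\qquad
\big\||\wht h|_p\big\|_{L_{p'}(\BR^n)}\leq C\|h\|_{L_p}.
\]
Apply H\"older's inequality with $1/q'=\nu+1/p'$. By scaling,
$\|A^be^{-cA^at}\|_{L_{1/\nu}(\BR^n)}=Ct^{-(n\nu+b)/a}$.
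\end{proof}

Let $0<A\leq2A_0$, $\lambda\in\Lambda_A$ and $r=r(\lambda)\geq A^{3/2}$. Then
$\Omega\leq CA$. By Lemma \ref{lem:sym} and Proposition \ref{prp:low}\,(2),
\[
|G/\CL|\leq C/r,\qquad |1/\CL|\leq CA^{-1/2}/r .
\]
Insert these bounds into \eqref{formula}, and use $|\BV|_q\leq CA^{-1/q}$ and
$|\BV|_{p'}\leq CA^{1/p-1}$. We obtain
\begin{equation}\label{four}
\begin{aligned}
|\wht\eta^{\,1}|&\leq\frac Cr|\wht d|, &\qquad
|\wht\eta^{\,2}|&\leq\frac CrA^{\frac1p-\frac12}|\wht\Bf|_p,\\
|\wht\Bu^1|_q&\leq\frac CrA^{\frac12-\frac1q}|\wht d|, &
|\wht\Bu^2|_q&\leq\frac CrA^{\nu}\frac{A^{1/2}}{|\lambda|+A^2}|\wht\Bf|_p .
\end{aligned}
\end{equation}
Let $b$ denote the exponent of $A$ that follows $C/r$ in each bound:
\[
b=0,\quad\tfrac1p-\tfrac12,\quad\tfrac12-\tfrac1q,\quad\nu
\qquad\text{for}\qquad\eta^1,\quad\eta^2,\quad\Bu^1,\quad\Bu^2 .
\]

These four functions are holomorphic in $\lambda$ outside the two discs. In the
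region between $\Gamma_A$ and $\Gamma_0$ they are bounded as
$|\lambda|\to\infty$, while $e^{\lambda t}$ decays exponentially. So for each
fixed $\xi'$, Cauchy's theorem gives
\[
\int_{\Gamma_0}=\int_{\Gamma_{\rm Res}^+}+\int_{\Gamma_{\rm Res}^-}+\int_{\Gamma_A}.
\]
Thus $\wtd\CS_{A_0}^k(t)$ is given by \eqref{def:ops} with $\Gamma_A$ in place of
$\Gamma_0$.

\subsection{The circles $\Gamma_{\rm Res}^\pm$}
Here $r=A^{3/2}$ is the radius, so Proposition \ref{prp:low}\,(1) gives
\[
\int_{\Gamma_{\rm Res}^\pm}\frac{|e^{\lambda t}|}r\,|d\lambda|
\leq2\pi e^{-cA^{5/4}t},\qquad \frac{A^{1/2}}{|\lambda|+A^2}\leq C .
\]
By \eqref{four} and Lemma \ref{lem:HY} with $a=5/4$, each of the four terms
decays like $t^{-\frac45(n\nu+b)}$. We have $b\geq0$ for the heights and
$b\geq\frac12-\frac1q$ for the velocities. This proves Theorem
\ref{thm:low}\,(1).

\subsection{The contour $\Gamma_A$}
Here $\lambda=-\delta A^2+se^{\pm i(\pi-\theta)}$ with $s\geq0$, so that
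$|\lambda|\geq s$ and $|e^{\lambda t}|=e^{-\delta A^2t-st\cos\theta}$. For
$0<\gamma\leq1$, Proposition \ref{prp:low}\,(1) gives
$1/r\leq C/(s+A^{1/2})\leq Cs^{\gamma-1}A^{-\gamma/2}$. Hence
\[
\int_{\Gamma_A}\frac{|e^{\lambda t}|}r\,|d\lambda|
\leq Ct^{-\gamma}A^{-\gamma/2}e^{-\delta A^2t}.
\]
If also $\gamma<2n\nu$, we may apply Lemma \ref{lem:HY} with $a=2$ and exponent
$b-\gamma/2$. The terms coming from $\eta^1$, $\eta^2$ and $\Bu^1$ therefore
decay like
\[
t^{-\frac12n\nu-\frac12b-\frac34\gamma}.
\]
For $\eta^1$ and $\eta^2$, take $\gamma=\gamma_1$ and use $b\geq0$. For $\Bu^1$,
take $\gamma=\frac23(\frac1p-\frac12)$. This is admissible, and
$\frac12b+\frac34\gamma=\frac12\nu$, so the rate is $t^{-N\nu/2}$.

For $\Bu^2$ we use $A^{1/2}/r\leq C$ and $A^\nu/(s+A^2)\leq s^{\nu/2-1}$ to get
\[
\int_{\Gamma_A}|e^{\lambda t}|\,|\wht\Bu^2|_q\,|d\lambda|
\leq Ct^{-\nu/2}e^{-\delta A^2t}|\wht\Bf|_p .
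\]
Lemma \ref{lem:HY} again gives the rate $t^{-N\nu/2}$. This proves Theorem
\ref{thm:low}\,(2). \qed

\section{Time-decay estimates for the high frequency part}

In this section we prove Theorem \ref{thm:high}. Let $1<q<\infty$. A superscript
$\sharp$ on a function space denotes the closed subspace of functions whose
Fourier transform in $x'$ is supported in $A\geq A_0$. Bounded operators that
commute with translations in $x'$ preserve these subspaces.

\begin{lem}\label{lem:cont}
The family $R(\lambda):L_q^\sharp\to(H_q^2)^\sharp$ extends holomorphically from
the interior of $\Sigma_\theta$ to a neighborhood of $\{\Re\lambda\geq0\}$.
\end{lem}

\begin{proof}
For $v\in(H_q^1)^\sharp$ we have
$\wht v=-\sum_{j\leq n}i\xi_j\psi A^{-2}\wht{\pd_jv}$. Mikhlin's theorem in $x'$
gives $\|v\|_{L_q}\leq C\|\nabla v\|_{L_q}$. Using this twice, we see that
$\|v\|_{H_q^2}\leq C\|\nabla^2v\|_{L_q}$ on $(H_q^2)^\sharp$. By Theorem
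\ref{thm:SS}\,(2), the norm of $R(\lambda):L_q^\sharp\to(H_q^2)^\sharp$ is then
bounded by one constant $C_*$ on all of $\Sigma_\theta$. For
$\lambda'\in\Sigma_\theta$, the series
\[
\sum_{l\geq0}(\lambda'-\lambda)^lR(\lambda')^{l+1}
\]
converges in the disc $|\lambda-\lambda'|<1/C_*$. By \eqref{resid}, its sum is
$R(\lambda)$ at the points of $\Sigma_\theta$ in this disc. For
$\lambda'=1/(2C_*)$ the disc contains the origin.
\end{proof}

Next we turn the interface force into a body force. Given
$\eta\in W_q^{3-1/q}(\BR^n)$, define
\[
\wht\pi=e^{-x_N\sqrt{1+A^2}}(\omega+\sigma A^2)\wht\eta\quad(x_N>0),\qquad
\pi=0\quad(x_N<0).
\]
This is the standard extension of
$(\omega-\sigma\Delta')\eta\in W_q^{1-1/q}(\BR^n)$ to a function in
$H_q^1(\{x_N>0\})$. So $\CE\eta=\rho^{-1}\nabla\pi$ defines a bounded operator
from $W_q^{3-1/q}(\BR^n)$ to $L_q(\dot\BR^N)^N$ that commutes with translations
in $x'$. For $\eta=\eta^k$ we have $\jmp{\pi}=(\omega-\sigma\Delta')\eta^k$, and
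therefore $(\Bu^k,\Fp^k+\pi)$ solves \eqref{res2} with $\CE\eta^k$ in place of
$\Bf$. That is, $\Bu^k=R(\lambda)\CE\eta^k$.

\begin{proof}[Proof of Theorem $\ref{thm:high}$]
By density we may assume $(d,\Bf)\in X_q\cap X_2$. The multiplier $\varphi_Z$ is
bounded on $X_q$ and $X_2$, vanishes for $A\leq A_0$, and commutes with the
solution operators. Applying it to the data, we may assume
$(d,\Bf)\in X_q^\sharp\cap X_2$ and omit $\varphi_Z$ from \eqref{def:ops}.

Choose $\gamma_0>0$ so small that $K_{\gamma_0}$ lies in the neighborhoods given
by Proposition \ref{prp:high} and Lemma \ref{lem:cont}. For
$\lambda\in\Gamma_0\cap K_{\gamma_0}$, Proposition \ref{prp:formula} and the
preceding paragraph give
\[
\eta^1=m(\lambda)d,\qquad
\eta^2=m(\lambda)\big[(R(\lambda)\Bf)_N|_{x_N=0}\big],\qquad
\Bu^k=R(\lambda)\CE\eta^k .
\]
By the trace theorem, the right sides continue $(\eta^k,\Bu^k)$ holomorphically
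to a neighborhood of $K_{\gamma_0}$, with values in $W_q^{3-1/q}\times H_q^2$. On
$K_{\gamma_0}$ they satisfy
\begin{equation}\label{unif}
\|\eta^k\|_{W_q^{3-1/q}}+\|\Bu^k\|_{H_q^2}\leq C\|(d,\Bf)\|_{X_q}.
\end{equation}
The same bound holds on all of $\Gamma_0$, by Theorem \ref{thm:SS} and the trace
theorem.

By Cauchy's theorem, we may replace the part of $\Gamma_0$ in
$\Re\lambda\geq-\gamma_0$ by the vertical side of $K_{\gamma_0}$. On the new path
$\Gamma$ we have \eqref{unif} and $\Re\lambda\leq-\gamma_0$. For $t\geq1$ the
$j$th time derivative is therefore bounded by
\[
C\|(d,\Bf)\|_{X_q}\int_\Gamma|\lambda|^je^{t\Re\lambda}\,|d\lambda|
\leq Ce^{-\gamma_0(t-1)}\|(d,\Bf)\|_{X_q}
\int_\Gamma|\lambda|^je^{\Re\lambda}\,|d\lambda| .
\]
The last integral is finite, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch}
S. Chandrasekhar, \emph{Hydrodynamic and Hydromagnetic Stability},
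Clarendon Press, Oxford, 1961.

\bibitem{Ha}
W. J. Harrison, The influence of viscosity on the oscillations of superposed
fluids, \emph{Proc. London Math. Soc.} (2) \textbf{6} (1908), 396--405.

\bibitem{PS10}
J. Pr\"uss and G. Simonett, On the Rayleigh--Taylor instability for the
two-phase Navier--Stokes equations, \emph{Indiana Univ. Math. J.} \textbf{59}
(2010), 1853--1871; arXiv:0908.3334.

\bibitem{PS11}
J. Pr\"uss and G. Simonett, Analytic solutions for the two-phase Navier--Stokes
equations with surface tension and gravity, in: \emph{Parabolic Problems},
Progr. Nonlinear Differential Equations Appl. \textbf{80}, Birkh\"auser, 2011,
507--540.

\bibitem{Sa21}
H. Saito, Time-decay estimates for linearized two-phase Navier--Stokes equations
with surface tension and gravity, arXiv:2103.00160 (2021).

\bibitem{Sa24}
H. Saito, Decay properties of the Stokes semigroup for two-phase incompressible
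viscous flows, \emph{Dissertationes Math.} \textbf{598} (2024), 74 pp.

\bibitem{SaSh}
H. Saito and Y. Shibata, On decay properties of solutions to the Stokes
equations with surface tension and gravity in the half space,
\emph{J. Math. Soc. Japan} \textbf{68} (2016), 1559--1614.

\bibitem{SS11}
Y. Shibata and S. Shimizu, Maximal $L_p$--$L_q$ regularity for the two-phase
Stokes equations; model problems, \emph{J. Differential Equations} \textbf{251}
(2011), 373--419.

\bibitem{WTK}
Y. Wang, I. Tice and C. Kim, The viscous surface-internal wave problem: global
well-posedness and decay, \emph{Arch. Ration. Mech. Anal.} \textbf{212} (2014),
1--92.

\end{thebibliography}

\end{document}
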